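\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\emph}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\m}{\mathfrak{M}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cex}{$\mathcal{C}^{\mathrm{ex}}$}

\newtheorem*{mainA}{Main Theorem A}
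\newtheorem*{mainB}{Main Theorem B}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\title[Universal deformations of foliation germs]{Universal deformations of germs of holomorphic foliations: saddle-nodes and infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which germs of singular holomorphic foliations on $(\C^2,0)$ have an equisingular deformation that is universal for excellent topological conjugacy. Mar\'in, Mattei and Salem constructed one for generalized curves of finite type. For an arbitrary foliation, saddle-nodes allowed, we prove that a universal deformation with finite dimensional base exists if and only if the foliation has finite type. If inductive limits of Banach germs are admitted as bases, one exists if and only if no cut-component of infinite type carries a non-zero infinitesimal transversal symmetry. In particular, some foliations have no universal deformation even in this wider sense.
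\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the work of Mar\'in, Mattei and Salem \cite{MMS1,MMS2,MMS3}, surveyed in \cite{MMS4}, foliation germs on $(\C^2,0)$ are classified topologically in two stages. One first fixes the reduction of singularities, the Camacho--Sad indices and the holonomies. One then studies the moduli that remain. The local form of the second problem concerns \emph{equisingular deformations}, those along which the first list of invariants is constant. They are considered up to \emph{excellent conjugacies}, homeomorphisms that lift to the reduction and are holomorphic near its singular points, nodal corners excepted. Precise definitions are given in Section~\ref{defs}.

An equisingular deformation $\F_Q$ of $\F$ is \emph{complete} if every equisingular deformation of $\F$, over any germ of manifold $P$, is excellently conjugate to $\lambda^*\F_Q$ for some holomorphic germ $\lambda:P\to Q$. It is \emph{universal} if moreover $\lambda$ is unique. The main theorem of \cite{MMS2}, in its precise form \cite[Theorem 6.4]{MMS2}, provides a universal deformation under two hypotheses: $\F$ is a \emph{generalized curve}, meaning that its reduction has no saddle-node, and $\F$ is of \emph{finite type}. The global families of \cite{MMS3} are built under the same hypotheses. In the formal category, Mattei and Salem \cite{MS} had earlier given a combinatorial criterion for the existence of a semi-universal deformation.

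Here we make no hypothesis on $\F$. We attach to it a graph $\K_\F$, whose connected components are trees called \emph{cut-components}. Each vertex and each edge $\star$ carries a holonomy group and the space $\T_\star$ of vector fields invariant under that group. We call $\star$ \emph{green} if the group is finite and \emph{red} otherwise. A cut-component is \emph{of finite type} if, for some choice of root, every other vertex space has finite codimension in the space of the edge leading towards the root. The foliation is of finite type if all its cut-components are. For generalized curves these notions are equivalent to those of \cite{MMS2}.

\begin{mainA}
For any germ $\F$ of singular holomorphic foliation on $(\C^2,0)$ the following properties are equivalent:
\begin{enumerate}
\item $\F$ has a universal deformation over a germ of finite dimensional manifold;
\item $\F$ has a complete deformation over a germ of finite dimensional manifold;
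\item $\dim_\C H^1(\K_\F,\T)<\infty$;
\item $\F$ is of finite type.
\end{enumerate}
When they hold, the universal base is $(H^1(\K_\F,\T),0)$, and an equisingular deformation is universal if and only if its Kodaira--Spencer map is an isomorphism.
\end{mainA}

Thus the first hypothesis of \cite{MMS2} can be dropped and the second one is necessary. The equivalence of (3) and (4) was known for generalized curves having no entirely green cut-component \cite[Theorem 5.15]{MMS2}.

One may still hope that every foliation has a universal deformation once the base is allowed to be infinite dimensional, like the space $\C\{z\}$. This is false, and we find the exact obstruction.

\begin{mainB}
A germ $\F$ of singular holomorphic foliation on $(\C^2,0)$ has a universal deformation over an inductive limit of Banach germs if and only if $H^0(\K,\T)=0$ for every cut-component $\K$ of infinite type. If in addition each cut-component of infinite type has a red vertex, the base can be taken to be the vector space $H^1(\K_\F,\T)$.
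\end{mainB}

For instance, if every cut-component contains a divisor with non-abelian holonomy, then $\F$ has a universal deformation over $H^1(\K_\F,\T)$, whatever its type. On the other hand, the foliation by the level curves of $(y^2-x^3)(x^2-y^3)$ has none (Example~\ref{cusps}).

Two limits of these statements should be noted. As in \cite[Definition 6.1]{MMS2}, all conjugacies are excellent, and we claim nothing about arbitrary homeomorphisms. For an entirely green cut-component of infinite type, the base that we construct is a limit along non-linear, non-injective maps, and we do not know whether a vector space can replace it.\\

The framework of group-graphs, the description of deformations by cocycles and the two colours come from \cite{MMS1,MMS2}. The plan is as follows.\\

- Chapter~\ref{secGG} recalls group-graphs and proves two lemmas on germs in one variable. The second one treats pairs of involutions, the case where counting jets does not detect infinite codimension.\\

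- In Chapter~\ref{secEq} we define equisingular deformations and show that they are holomorphically trivial near each singular point, saddle-nodes included.\\

- In Chapter~\ref{secSym} we identify classes of deformations with cohomology classes of a group-graph. A saddle-node can have fewer symmetries than the holonomy of its weak separatrix, so singular points become vertices of the graph.\\

- Chapter~\ref{secFT} characterizes finite type by the dimension of $H^1$.\\

- In Chapter~\ref{secUniv} we construct universal deformations, exhibit the obstruction and prove both theorems. The entirely green case requires a slice theorem for non-abelian groups of germs generated by periodic elements.

\section{Group-graphs and germs in one variable}\label{secGG}

\subsection{Cohomology of a group-graph}
A \emph{group-graph} $G$ over a finite graph $\K$ consists of groups $G_v$, $G_\e$ attached to the vertices and edges, and of restriction morphisms $G_v\to G_\e$ for $v\in\e$ \cite[\S2]{MMS2}. Our restriction morphisms will be injective and we omit them from the notation. Orient the edges. The group $C^0(\K,G)=\prod_vG_v$ acts on the set of \emph{cocycles} $Z^1(\K,G)=\prod_\e G_\e$ by
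\begin{equation}\label{action}
g_\e\longmapsto k_v^{-1}\,g_\e\,k_w\qquad(\e\text{ going from }v\text{ to }w).
\end{equation}
The orbit set is $H^1(\K,G)$, and the stabilizer of the trivial cocycle is $H^0(\K,G)$. Reversing an edge amounts to inverting $g_\e$, so the orientation is immaterial. For vector spaces, $H^0$ and $H^1$ are the kernel and the cokernel of the coboundary map $\partial:C^0\to Z^1$.

\subsection{Centralizers}\label{central}
Throughout, $P=(\C^p,0)$ is a germ of manifold with coordinate $t$ and maximal ideal $\m_P$, and $\D_r=\{|z|<r\}$. Let $\Diff^0_P$ be the group of holomorphic germs $g(z,t)=g_t(z)$ with $g_t(0)=0$ and $g_0=\id$, composed for fixed $t$. Let $\V=z\C\{z\}\partial_z$. For a subgroup $H\subset\Diff(\C,0)$, let $C_P(H)\subset\Diff^0_P$ be its centralizer and $\V(H)\subset\V$ the Lie algebra of $H$-invariant fields.

A finite group $H$ is conjugate to a group of rotations $z\mapsto e^{2\pi ij/n}z$. Passing to the quotient $\Delta=(\C,0)/H$, with coordinate $z^n$, identifies $C_P(H)$ with $\Diff^0_P$ and $\V(H)$ with $\V$. For infinite groups we recall the following fact, cf.\ \cite[\S5.4]{MMS2}.

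\begin{lema}\label{cent}
If $H$ is infinite and finitely generated, then $\dim\V(H)\le1$ and the exponential map is a group isomorphism $\m_P\otimes\V(H)\to C_P(H)$.
\end{lema}

\begin{proof}
The quotient of two independent invariant fields would be a non-constant invariant meromorphic germ, forcing $H$ to be finite. Write $\V(H)=\C X$, with $X$ possibly zero. If $g\in C_P(H)$, the fields $(\partial_{t_j}g_t)\circ g_t^{-1}$ are invariant, hence of the form $a_j(t)X$ with $a_j$ holomorphic. Integration along rays gives $g_t=\exp(a(t)X)$ with $a\in\m_P$. Finally $\exp(a(t)X)\equiv\id$ implies $da\otimes X=0$.
\end{proof}

\subsection{Pairs of periodic germs}
We need the following part of the Leau--Fatou theory (see \cite[\S10]{Mi}). If $f=z+cz^{k+1}+\cdots$ with $c\neq0$, any small disc contains a connected $f$-invariant open set $\Omega$ on which, locally uniformly,
\begin{equation}\label{fatou}
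|f^n(p)|\asymp|n|^{-1/k},\qquad|(f^n)'(p)|\asymp|n|^{-1-1/k}\qquad(n\to\pm\infty),
\end{equation}
and $\Omega$ contains non-empty invariant open subsets lying in arbitrarily small discs around $0$. One takes for $\Omega$ an upper half-plane in a Fatou coordinate.

\begin{lema}\label{pair}
If $\sigma,\tau\in\Diff(\C,0)$ have finite orders $m,m'\ge2$, then $\V(\sigma)+\V(\tau)$ has infinite codimension in $\V$.
\end{lema}

\begin{proof}
In the $n$-dimensional space $\V/z^n\V$ the image of the sum has dimension at most $\lceil n/m\rceil+\lceil n/m'\rceil$. This proves the lemma unless $m=m'=2$. The case $\sigma=\tau$ is also clear. So let $\sigma\ne\tau$ be involutions. Then $f=\sigma\tau$ is of the above form. We use a linear version of the invariants of Voronin \cite{V}.

Put $N=2k+2$. For a polynomial field $Y$ vanishing to order at least $N$, the series
\[
\Per(Y)=\sum_{n\in\Z}(f^n)^*(Y-\sigma^*Y)
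\]
converges on $\Omega$ by \eqref{fatou}. For a germ $Y$ vanishing to that order, it converges on a small invariant open subset of $\Omega$. It vanishes there if $Y$ is $\sigma$-invariant. It also vanishes if $Y$ is $\tau$-invariant, because then $\sigma^*Y=(f^{-1})^*Y$ and the series telescopes.

Suppose that $\V(\sigma)+\V(\tau)$ has finite codimension. Then so does the subspace of sums of two invariant fields each vanishing to order at least $N$. As $\Omega$ is connected, $\Per$ has finite rank on $z^N\C[z]\partial_z$. Choose more points $p_i\in\Omega$ than this rank, such that all the points $f^n(p_i)$, $\sigma f^n(p_i)$ are distinct. This excludes only countably many choices for each successive $p_i$. There is a non-trivial relation $\sum c_i\Per(Y)(p_i)=0$. For $Y=z^{N+j}\partial_z$ it reads
\[
\sum_q\mu_q\,q^j=0\qquad(j\ge0).
\]
Here $q=\gamma(p_i)$ runs over the above points, $\mu_q=\pm c_i\,q^N/\gamma'(p_i)$, and $\sum|\mu_q|<\infty$. Hence $\sum\mu_q/(\xi-q)$ vanishes for large $\xi$, and therefore on the complement of the countable compact set formed by $0$ and the points $q$. But it has a pole at each $q$ with $\mu_q\neq0$, a contradiction.
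\end{proof}

\section{Equisingular deformations of foliations}\label{secEq}

\subsection{Deformations and conjugacies}\label{defs}
Let $(M,\E)\to(\C^2,0)$ be the minimal reduction of $\F$, the origin being blown up at least once, and let $\F^\sharp$ be the lifted foliation. A component of $\E$ is either invariant or \emph{dicritical}. Dicritical components are pairwise disjoint, and $\F^\sharp$ is regular and transverse along them. A \emph{corner} is a singular point of $\E$. At a singular point, $\F^\sharp$ is given by a vector field with eigenvalues $1$ and $\alpha\notin\mathbb Q_{>0}$. The point is a \emph{saddle-node} if $\alpha=0$ and is \emph{nodal} if $\alpha\in\R_{>0}$. A separatrix at this point is \emph{strong} if the eigenvalue along it is non-zero. If $\alpha\ne0$ there are exactly two separatrices, both strong. A saddle-node has one strong separatrix and at most one other, called \emph{weak}.

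A \emph{deformation} $\F_P$ of $\F$ is given by a germ of holomorphic vector field on $\C^2\times P$, tangent to the fibres over $P$ and defining $\F$ for $t=0$. It is \emph{equireducible} if a sequence of blow-ups along sections over $P$ induces the reduction of each fibre, and the singular locus of the lifted foliation $\F_P^\sharp$ consists of one section through each singular point of $\F^\sharp$ \cite[\S3.1]{MMS2}. We obtain a submersion $M_P\to P$ with special fibre $M$. Its divisor $\E_P$ has one component $D_P$ for each component $D$ of $\E$, invariant or dicritical like $D$. The Milnor number is constant along each singular section. Strong separatrices vary holomorphically with $t$, by the Briot--Bouquet theorem with parameters. We always consider $M_P$ as a germ along $\E$.

Let $L$ be an invariant component or a strong separatrix, deprived of its singular points. At a base point of $L$ fix a submersive first integral $z$ of $\F^\sharp$ vanishing on $L$. Its continuation along a loop $\gamma$ is $h_\gamma\circ z$, and the germs $h_\gamma$ form the holonomy group of $L$. A \emph{framing} of $\F_P$ along $L$ is a germ $\zeta$, at the base point, of holomorphic first integral of $\F^\sharp_P$ with the following properties: it equals $z$ on $M$, it vanishes on the deformation of $L$, and its continuation along each loop $\gamma$ is $h_\gamma\circ\zeta$. A framing exists exactly when the holonomy is independent of $t$ up to a holomorphic family of conjugacies. The framings are then the $k\circ\zeta$, with $k\in\Diff^0_P$ commuting with all the $h_\gamma$.

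\begin{defin}\label{equising}
A deformation is \emph{equisingular} if it is equireducible and has a framing along each invariant component of $\E$ and along the strong separatrix of each saddle-node of $\F^\sharp$.
\end{defin}

The last condition is automatic when the strong separatrices of the saddle-nodes lie in $\E$. In that case, and in particular for generalized curves, this is \cite[Definition 3.6]{MMS2}. In the remaining case the condition is what fixes the analytic type of the saddle-node, which the weak holonomy does not determine \cite{MR}.

An \emph{excellent conjugacy}, or \Cex-conjugacy, from $\F_P$ to $\F'_P$ is a germ of homeomorphism of $\C^2\times P$ over $P$ which is the identity for $t=0$, sends leaves to leaves, and lifts to a homeomorphism $M_P\to M'_P$. The lift must be holomorphic at every corner and at every singular point of $\F^\sharp$, except possibly at the nodal corners \cite[Definition 3.3]{MMS2}. We denote by $\Def_\F^P$ the set of \Cex-classes of equisingular deformations over $P$. Pull-back makes it a contravariant functor of $P$.

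\subsection{Local triviality}
A \emph{chart} of $\F_P$ at a singular point $s$ is a germ of biholomorphism $\theta:(M_P,s)\to(M\times P,(s,0))$ over $P$, equal to the identity on $M$, that conjugates $\F^\sharp_P$ to the constant family. It respects each separatrix, hence the divisor.

Without parameters, the next lemma is due to Mattei--Moussu \cite{MM} and, for saddle-nodes, to Martinet--Ramis \cite{MR}. We prove the version with parameters by an argument in the spirit of \cite{DL}.

\begin{lema}\label{local}
Let $\F_P$ be equireducible and let $\zeta$ be a framing along a strong separatrix at $s$. Then there is a chart $\theta$ at $s$ such that $z\circ\theta=\zeta$.
\end{lema}

\begin{proof}
We begin with a remark. Let $a$ be holomorphic near a closed disc centred at $0$, with $a(0)\notin\{1,2,\dots\}$, and let $\phi$ be holomorphic near the boundary circle.
\begin{equation}\label{laurent}
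\text{If $x\phi'+a\phi$ extends holomorphically to the disc, then so does $\phi$.}
\end{equation}
Indeed, after multiplying $\phi$ by $\exp\int_0^x(a-a(0))\,dx/x$ we may assume that $a$ is constant. The Laurent coefficients then satisfy $(n+a)\phi_n=0$ for $n<0$. Note also that a function of $(x,y,t)$, holomorphic near the circle $\{|x|=r,\ y=t=0\}$, extends near the disc as soon as its Taylor coefficients in $y$ do. This is because its negative Laurent part in $x$ is then zero.

Take coordinates $(x,y,t)$ over $P$ in which the singular locus is $x=y=0$ and the given separatrix is $y=0$. Let $X_t$ define the foliation. Its index $\alpha$ along $y=0$ is independent of $t$, since the multiplier of the holonomy is.

\smallskip
\textit{Case 1: $\alpha\ne0$.} After straightening the second separatrix and dividing by a unit, $X_t=x\partial_x+yB(x,y,t)\partial_y$ with $B(0,0,t)=\alpha$. Near a small circle in $y=0$ define $\theta=(x,\psi,t)$ by $z(x,\psi)=\zeta(x,y,t)$. It is single-valued because $z$ and $\zeta$ have the same monodromy. It conjugates $X_t$ to $X_0$, so
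\[
x\partial_x\psi+yB(x,y,t)\,\partial_y\psi=\psi\,B(x,\psi,0).
\]
Write $\psi=\sum_{m\ge1}\psi_m(x,t)y^m$. Then $x\partial_x\psi_m+\big(mB(x,0,t)-B(x,0,0)\big)\psi_m$ is a polynomial in $\psi_1,\dots,\psi_{m-1}$ whose coefficients are holomorphic on the disc. Since $(m-1)\alpha$ is not a positive integer, \eqref{laurent} shows by induction that every $\psi_m$ extends. Thus $\theta$ extends near $s$. Being the identity for $t=0$, it is a chart.

\smallskip
\textit{Case 2: $\alpha=0$.} Let $k+1\geq2$ be the Milnor number. Divide $X_t$ by a unit so that it restricts to $x\partial_x$ on $y=0$. Suppose $X_t(y)=b(x,t)y^m+O(y^{m+1})$ with $1\le m\le k$. Then $b(0,t)=0$, as otherwise the Milnor number would be $m$. We solve $x\partial_xc=-b$ and replace $y$ by $y+cy^m$, or by $ye^c$ if $m=1$. This raises the order of $X_t(y)$. After $k$ steps $X_t(y)=y^{k+1}\cdot\text{unit}$, the last factor being a unit because the Milnor number is $k+1$. Dividing by it and linearizing on $y=0$, we get
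\begin{equation}\label{dulac}
X_t=A(x,y,t)\partial_x+y^{k+1}\partial_y,\qquad A(x,0,t)=a(t)x,\quad a(t)\ne0.
\end{equation}
Fix a small $x_0\neq0$. By a change of $y$ depending only on $(y,t)$, followed by a division by a unit in $(y,t)$, we keep the form \eqref{dulac} and obtain $\zeta(x_0,y,t)=z(x_0,y)$.

The first return map $y\mapsto R(y)$ on the transversal $x=x_0$ is now independent of $t$. The return time $T(y,t)$, which is holomorphic with $T(0,t)=2\pi i/a(t)$, satisfies
\[
R(y)=\exp\big(T(y,t)\,\eta^{k+1}\partial_\eta\big)(y).
\]
Differentiating in $t$ shows that $T$ is independent of $t$. In particular $a$ is constant, and the formula
\[
\theta\big(\exp(\tau X_t)(x_0,y),t\big)=\big(\exp(\tau X_0)(x_0,y),t\big)
\]
defines a single-valued biholomorphism near the circle $\{|x|=|x_0|,\ y=t=0\}$. It satisfies $z\circ\theta=\zeta$ and has the form $(\phi,y,t)$ with $\phi=x+\sum_{m\ge1}\phi_m(x,t)y^m$. The conjugacy equation is
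\[
A(x,y,t)\,\partial_x\phi+y^{k+1}\partial_y\phi=A(\phi,y,0).
\]
It shows that $x\partial_x\phi_m-\phi_m$ is a polynomial in the $\phi_j$ and $\partial_x\phi_j$, $j<m$, with coefficients holomorphic on the disc. We conclude by \eqref{laurent} as before.
\end{proof}

Consequently an equisingular deformation has a chart at every singular point.

\section{Group-graph of transversal symmetries}\label{secSym}

\subsection{Construction of the group-graph}\label{construction}
The vertices of the graph $\K_\F$ are the invariant components $D$ of $\E$ and the singular points $s$ of $\F^\sharp$ that are not nodal corners. There is an edge $\e=(D,s)$, oriented from $D$ to $s$, whenever $s\in D$. The connected components of $\K_\F$ are trees, the \emph{cut-components}. Every vertex $D$ lies on an edge. Indeed, the indices along $D$ add up to $D\cdot D<0$ by \cite{CS}, whereas nodal indices are positive.

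For each $D$ fix a first integral $z_D$ as in Section~\ref{defs}, with holonomy group $H_D$. For each singular point $s\in D$, continue $z_D$ along a fixed path to a punctured neighbourhood of $s$ in $D$. For $\e=(D,s)$, let $H_\e\subset H_D$ be generated by its monodromy around $s$. For each vertex $s$ choose a strong separatrix, and let $H_s$ be its holonomy group. For every vertex or edge $\star$ put
\[
\Sym^P_\star=C_P(H_\star),\qquad\T_\star=\V(H_\star).
\]
We say that $\star$ is \emph{green} if $H_\star$ is finite, and \emph{red} otherwise.

The restriction $\Sym^P_D\to\Sym^P_\e$ is the inclusion. To define $\Sym^P_s\to\Sym^P_\e$, consider the group of charts $\kappa$ at $s$ of the constant deformation. Along each separatrix, $\kappa$ induces an element $k$ of $\Diff_P^0$, given by $z\circ\kappa=k\circ z$, which commutes with the holonomy. Let $\omega$ be a $1$-form defining $\F^\sharp$ near $s$, pulled back to $M\times P$. The following are equivalent:
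\[
k=\id;\qquad k\text{ is independent of }t;\qquad\kappa^*\omega\wedge\omega=0.
\]
By analytic continuation, the last condition does not depend on the separatrix. So the morphisms $\kappa\mapsto k$ have the same kernel for all separatrices. For a strong separatrix the morphism is onto the centralizer of the holonomy, by Lemma~\ref{local} applied to the framing $k\circ z$. We get an injective morphism $\Sym^P_s\to\Sym^P_\e$, natural in $P$. It is bijective if $D$ is strong at $s$.

These morphisms have the following structure.
\begin{enumerate}[(a)]
\item \textit{If a vertex $v$ is green, every edge $\e\ni v$ is green. There is a finite map $\Delta_\e\to\Delta_v$, of some degree $m(v,\e)$, between the quotients $\Delta_\star=(\C,0)/H_\star$. In a suitable coordinate on $\Delta_\e$, $\Sym^P_\e=\Diff^0_P$ and $\Sym_v^P$ is the centralizer of the rotations of order dividing $m(v,\e)$.}

For $v=D$ this is clear, with $m(D,\e)=[H_D:H_\e]$. Let $v=s$. It is not a saddle-node, since the return map in Case 2 of Lemma~\ref{local} is not periodic. By \cite{MM}, or Case 1 of that lemma, $s$ has a first integral $x^py^q$ with $p,q$ coprime. This function is a coordinate on $\Delta_s$ and on each $\Delta_\e$, and $m(s,\e)=1$.

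\item \textit{If $v$ is red, there is an injective linear map $X\mapsto X_\e$ from $\T_v$ to $\T_\e$ such that the restriction morphism is $\exp(aX)\mapsto\exp(aX_\e)$, $a\in\m_P$.}

By Lemma~\ref{cent} only the case $v=s$ needs a proof. For $P=(\C,0)$ let $g_t$ be the image of $\exp(tX)$. Naturality in $P$ gives $g_{t+t'}=g_tg_{t'}$, so $g_t=\exp(tX_\e)$. The general case follows by pull-back.
\end{enumerate}
Thus $\Sym^P$ and $\T$ are group-graphs over $\K_\F$ with injective restrictions. The restrictions of $\T$ preserve brackets and commute with exponentials. Both ends of a red edge are red.

\subsection{Deformations and cocycles}
Let $\F_P$ be equisingular. Choose framings $\zeta_D$ and charts $\theta_s$. For $s\in D$, the first integrals $\zeta_D$ and $z_D\circ\theta_s$ have the same monodromy around $s$. Hence, for $\e=(D,s)$,
\begin{equation}\label{cocycle}
\zeta_D=g_\e\circ z_D\circ\theta_s,\qquad g_\e\in\Sym^P_\e.
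\end{equation}
Changing the framings and the charts replaces $(g_\e)$ by an arbitrary element of its orbit under \eqref{action}. The next theorem extends \cite[Theorem 4.4 and Proposition 4.11]{MMS2} to all foliations, and its proof follows the same outline.

\begin{teo}\label{defH1}
Formula \eqref{cocycle} defines a bijection, natural in $P$,
\[
\Def^P_\F\overset{\sim}{\longrightarrow}H^1(\K_\F,\Sym^P)=\prod_\K H^1(\K,\Sym^P),
\]
where $\K$ runs over the cut-components.
\end{teo}

\begin{proof}
Naturality holds because framings and charts can be pulled back.

\smallskip
\textit{Step 1: the map is well defined.} Let $\Phi:M_P\to M'_P$ be the lift of an excellent conjugacy, and let $\zeta'_D$, $\theta'_s$ be framings and charts of $\F'_P$. Then $\theta'_s\circ\Phi$ is a chart for each vertex $s$. The function $\zeta'_D\circ\Phi$ is a continuous first integral with the required monodromy. It is holomorphic near a vertex $s\in D$. Being constant on plaques, it remains holomorphic when continued along $D$. So it is a framing, and with these choices the two cocycles are equal.

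\smallskip
\textit{Step 2: injectivity.} If $\F_P$ and $\F'_P$ have the same class, we may choose framings and charts giving the same cocycle. We construct local conjugacies from $M_P$ to $M'_P$ over $P$. Each is the identity on $M$, respects the divisors, and satisfies
\begin{equation}\label{transv}
\zeta'_D\circ\Phi=\zeta_D
\end{equation}
along the regular part of each invariant component $D$. This relation does not depend on the path of continuation.

At a vertex $s$ take $\theta_s'^{-1}\theta_s$. At a regular point of an invariant component, use flow-box coordinates $(x,\zeta_D,t)$ and $(x',\zeta'_D,t)$, with $x=x'$ on $M$. If the point is a corner, let $x$ and $x'$ vanish on the dicritical component. These local conjugacies are holomorphic.

At a nodal corner, take charts $\theta,\theta'$ and coordinates on $M$ in which $\F^\sharp$ is given by $x\partial_x+\alpha y\partial_y$. Comparing as in \eqref{cocycle}, we need an automorphism $\kappa$ of the constant family with prescribed transversal actions along the two axes. These actions commute with irrational rotations, so they are $y\mapsto a(t)y$ and $x\mapsto b(t)x$, with $a(0)=b(0)=1$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Put
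\[
\kappa(x,y,t)=\big(b(t)^{1-\chi(\ell)}x,\ a(t)^{\chi(\ell)}y,\ t\big),\qquad\ell=\log\big(|y|/|x|^\alpha\big).
\]
The function $\ell$ is constant on leaves, and $\kappa$ is linear and diagonal on each of its levels. For small $t$ it induces an increasing homeomorphism of the $\ell$-line. So $\kappa$ is a homeomorphism preserving the foliation, and it is smooth off $x=y=0$. We take $\theta'^{-1}\kappa\theta$.

Let $D$ be dicritical. The conjugacies already chosen at its corners restrict to germs $D_P\to D'_P$. Using cut-off functions, extend these germs to a smooth diffeomorphism $\beta:D_P\to D'_P$ over $P$, equal to the identity on $D$. At each other point of $D$, lift $\beta$ to a smooth local conjugacy by means of flow-boxes.

We obtain a finite cover of $\E$ and conjugacies $\Phi_i$ on its members. We may assume that each corner and each singular point lies in the closure of only one member. On the overlaps the $\Phi_i$ are smooth, and they send a given point $q$ into one and the same plaque. This follows from \eqref{transv} along invariant components, and from $\Phi_i|_{D_P}=\beta$ along dicritical ones. Fix a Riemannian metric on $M'_P$ and a partition of unity $(\chi_i)$ subordinate to the cover. Let $\Phi(q)$ be the centre of mass \cite{Ka}, inside that plaque, of the points $\Phi_i(q)$ with weights $\chi_i(q)$. For small $t$ these points are close to each other, so $\Phi$ is well defined.

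The map $\Phi$ coincides with one $\Phi_i$ near each corner and each singular point. Elsewhere it is smooth, lies over $P$ and is the identity on $M$, so it is a local diffeomorphism along $\E$. Hence it is a germ of homeomorphism along $\E$. It preserves plaques and divisors, and it descends to an excellent conjugacy.

\smallskip
\textit{Step 3: surjectivity.} Let $(g_\e)$ be a cocycle. Cover $\E$ by small neighbourhoods of the vertices $s$ and by the complement of smaller ones. The overlaps are annuli, one for each edge. Along the annulus of $\e=(D,s)$ choose a holomorphic function $x$ whose levels are transverse to $\F^\sharp$. There is a unique germ $G_\e$ of automorphism of $M\times P$ along the annulus, equal to the identity on $M$, preserving $x$ and $t$, and such that $z_D\circ G_\e=g_\e\circ z_D$. It is single-valued because $g_\e$ commutes with $H_\e$.

Glue neighbourhoods in $M\times P$ of the pieces by the maps $G_\e$. This gives a submersion $M_P\to P$ with special fibre $(M,\E)$, carrying a divisor and a foliation. The components of the divisor are families of rational curves with the same intersection numbers as in $\E$. They can therefore be contracted successively over $P$, onto $\C^2\times P$, extending the contraction of $M$; see \cite[p.~306]{M} and \cite[proof of Theorem 3.11]{MMS2}. The foliation descends by Hartogs' theorem to a deformation of $\F$. Its fibres have the same local models as $\F^\sharp$, so it is equireducible. By construction it has framings and charts, and its cocycle is $(g_\e)$.
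\end{proof}

\subsection{Kodaira--Spencer map}
Differentiating a cocycle at $t=0$ gives a linear map $T_0P\to Z^1(\K_\F,\T)$. The action \eqref{action} changes it by coboundaries. So each class $\mathfrak f\in\Def^P_\F$ has a \emph{Kodaira--Spencer map}
\[
\mathrm{KS}_{\mathfrak f}:T_0P\to H^1(\K_\F,\T),\qquad\text{and}\qquad\mathrm{KS}_{\lambda^*\mathfrak f}=\mathrm{KS}_{\mathfrak f}\circ d_0\lambda.
\]
The class of any $(Y_\e)\in Z^1(\K_\F,\T)$ is the image of $\partial_t$ for the one-parameter deformation with cocycle $(\exp tY_\e)$.

\section{Finite type foliations}\label{secFT}

\subsection{Definition}
An incidence $v\in\e$ is \emph{defective} if $\T_v$ has infinite codimension in $\T_\e$. By Section~\ref{construction}, this happens exactly when $\e$ is green and either $v$ is red or $m(v,\e)\ge2$. Once a root $o$ of a cut-component is chosen, we orient its edges away from $o$. For a vertex $w\ne o$ we denote by $\e(w)$ the edge that ends at $w$.

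\begin{defin}
A cut-component is \emph{of finite type} if it has a root $o$ such that no incidence $w\in\e(w)$, $w\neq o$, is defective. Such a root is called a \emph{centre}. The foliation is of finite type if all its cut-components are.
\end{defin}

If the cut-component has a red vertex, every centre is red. Otherwise a red vertex $w$ closest to the centre would have $\e(w)$ green.

\begin{obs}
For a generalized curve, all the maps $\Sym^P_s\to\Sym^P_\e$ are bijective. Erasing the vertices $s$ then gives back the cut-components and the cohomology of \cite{MMS2}. The existence of a centre says that the red part is connected or empty, and that $H_D=H_\e$ for each remaining component $D$, where $\e$ points towards the red part, or towards a fixed vertex. This is \cite[Definition 5.1]{MMS2}.
\end{obs}

\subsection{Characterization of finite type}

\begin{teo}\label{finite}
A cut-component $\K$ is of finite type if and only if $\dim H^1(\K,\T)<\infty$.
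\end{teo}

\begin{proof}
Let $o$ be a centre. Working outwards from $o$ and using the spaces $\T_w$, we can move any cocycle into a product of fixed complements of $\T_w$ in $\T_{\e(w)}$. These complements are finite dimensional, hence so is $H^1(\K,\T)$.

Conversely, suppose there is no centre. To each defective incidence $v\in\e$ associate the component of $\K\setminus\e$ containing $v$. A centre is the same as a vertex common to all these subtrees. Subtrees of a tree that meet pairwise have a common vertex, so two of them are disjoint. Hence there is a geodesic
\[
v_0,\ \e_1,\ v_1,\ \dots,\ \e_n,\ v_n\qquad(n\ge1)
\]
with $v_0\in\e_1$ and $v_n\in\e_n$ defective. Take $n$ minimal. Then no other incidence along the geodesic is defective. Since $\e_1$ is green, all the edges and inner vertices are green, and all the inner degrees $m(v,\e)$ equal $1$. The corresponding quotients $\Delta_\star$ are thus identified, and their spaces $\T_\star$ all become $\V$.

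Orient the edges along the geodesic. The map $(Y_\e)\mapsto\sum_iY_{\e_i}$ induces a surjection
\[
H^1(\K,\T)\longrightarrow\V/(\T_{v_0}+\T_{v_n}).
\]
If one end is red, its space is finite dimensional, while that of the other end has infinite codimension. If both ends are green, Lemma~\ref{pair} applies. In both cases the target is infinite dimensional.
\end{proof}

\section{\texorpdfstring{\Cex}{Cex}-universal deformations}\label{secUniv}

\subsection{Parameter spaces}
An \emph{inductive limit of Banach germs} is a sequence $Q=(Q_n,\iota_n)$ of germs at $0$ of Banach spaces and of holomorphic germs $\iota_n:Q_n\to Q_{n+1}$ with $\iota_n(0)=0$. We put
\[
\Oo(P,Q)=\varinjlim\Oo(P,Q_n),
\]
where $\Oo(P,Q_n)$ is the set of holomorphic germs sending $0$ to $0$. For example, $\V$ is the limit of the spaces of bounded holomorphic fields on the discs $\D_{1/n}$, and $\Oo(P,\V)$ consists of the germs $Y(z,t)\partial_z$ vanishing on $z=0$ and on $t=0$. The same description applies to closed subspaces and finite products of such spaces.

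\begin{defin}
A \emph{deformation of $\F$ over $Q$} is a family of maps $\Oo(P,Q)\to\Def^P_\F$, natural in $P$. It is \emph{universal} if all these maps are bijective.
\end{defin}

When $Q$ is a germ of finite dimensional manifold, Yoneda's lemma shows that this is the usual notion. We say that $Q$ \emph{represents} a cut-component $\K$ if there is a natural bijection $\Oo(P,Q)\simeq H^1(\K,\Sym^P)$. By Theorem~\ref{defH1}, if every cut-component is represented, the product of the representing spaces is the base of a universal deformation.

\subsection{Linear bases}

\begin{prop}\label{linear}
Suppose that $\K$ is of finite type, or that $\K$ has a red vertex and $H^0(\K,\T)=0$. Then $\K$ is represented by the vector space $H^1(\K,\T)$. The derivative at $0$ of the map $P\to H^1(\K,\T)$ associated with a class is its Kodaira--Spencer map.
\end{prop}

\begin{proof}
Take as root a centre in the first case and a red vertex in the second.

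\smallskip
\textit{Step 1: elimination of the green vertices.} Let $w\ne o$ be green and $m=m(w,\e(w))$. In the coordinate on $\Delta_{\e(w)}$ given by Section~\ref{construction}(a), put
\[
\Av_w(g)(z)=\frac1m\sum_{\varepsilon^m=1}\varepsilon^{-1}g(\varepsilon z),\qquad g\in\Sym^P_{\e(w)}.
\]
Then $\Av_w(g)\in\Sym^P_w$, and $\Av_w(gk)=\Av_w(g)k$ for $k\in\Sym^P_w$. So there is a unique $k\in\Sym^P_w$ with $\Av_w(gk)=\id$. Call a cocycle \emph{normal} if $\Av_w(g_{\e(w)})=\id$ for all green $w\neq o$. Working outwards from $o$, we see that every cocycle is made normal by a unique element of the product of the groups $\Sym^P_w$, $w\ne o$ green. If $\K$ is entirely green and $o$ is a centre, the only normal cocycle is the trivial one. The same holds for $\T$, and we are done. From now on $o$ is red.

Use $g-\id$ as a coordinate on green edges and $\log g$ on red edges. Normal cocycles then form the set $\Oo(P,\N)$, where
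\[
\N=\bigoplus_{w\text{ green}}\N_w\ \oplus\bigoplus_{w\ne o\text{ red}}\T_{\e(w)}
\]
and $\N_w\subset\T_{\e(w)}$ is the kernel of the averaging projection onto $\T_w$. Let $\mathfrak a=\bigoplus_{v\text{ red}}\T_v$, a finite dimensional space. The group $\m_P\otimes\mathfrak a=\prod_{v\text{ red}}\Sym^P_v$ acts on $\Oo(P,\N)$, by \eqref{action} followed by normalization. The orbit set is $H^1(\K,\Sym^P)$. The same procedure for $\T$ gives a linear map $\bar\partial:\mathfrak a\to\N$ with
\[
\ker\bar\partial\simeq H^0(\K,\T),\qquad\operatorname{coker}\bar\partial\simeq H^1(\K,\T).
\]

\textit{Step 2: finite type.} Here all the $\N_w$ vanish, and $\e(w)$ is red for every red $w\ne o$. Normalization does not affect red edges. By Lemma~\ref{cent} the action is the translation $n\mapsto n+\bar\partial a$. Hence $H^1(\K,\Sym^P)=\m_P\otimes H^1(\K,\T)$.

\smallskip
\textit{Step 3: $H^0(\K,\T)=0$.} Now $\bar\partial$ is injective. Choose a linear map $\ell:\N\to\mathfrak a$, depending on finitely many Taylor coefficients, with $\ell\bar\partial=\id$. Let $n\in\Oo(P,\N)$. Pull it back to $(\mathfrak a,0)\times P$ and let the tautological element act on it. We get $\tilde n\in\Oo((\mathfrak a,0)\times P,\N)$, whose partial derivative along $\mathfrak a$ at the origin is $\bar\partial$. By naturality, the orbit of $n$ consists of the maps $t\mapsto\tilde n(a(t),t)$ with $a\in\m_P\otimes\mathfrak a$.

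By the implicit function theorem in $\mathfrak a$, the equation $\ell\tilde n(a(t),t)=0$ has exactly one solution $a$. Therefore each orbit meets $\Oo(P,\ker\ell)$ exactly once, and $\ker\ell\simeq H^1(\K,\T)$.

All these operations commute with pull-backs, and they change the derivative of a cocycle by coboundaries.
\end{proof}

\subsection{Entirely green cut-components}
When there is no red vertex, an infinite dimensional group remains at the root. Its action on spaces of bounded holomorphic functions loses a derivative, so the previous argument does not apply. As in Kuranishi's method \cite{Ku}, we will impose a gauge condition. The loss is avoided by evaluating a germ at a boundary point of a disc only when it sends that point into the interior. The next lemma provides enough such germs.

\begin{lema}\label{inside}
Let $f=z+cz^{k+1}+\cdots$ with $c\ne0$. For all small $z\ne0$, either $|f(z)|<|z|$ or $|f^{-1}(z)|<|z|$.
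\end{lema}

\begin{proof}
Put $a=\log(f(z)/z)=cz^k(1+O(z))$ and $b=\log(f^{-1}(z)/z)=-a\circ f^{-1}$. Then $a+b=ka^2(1+O(z))$. If $\operatorname{Re}a\ge0$ and $\operatorname{Re}b\ge0$, then $0\le\operatorname{Re}a\le\operatorname{Re}(a+b)=O(|a|^2)$. So $\arg a$ is close to $\pm\pi/2$. This gives $\operatorname{Re}(a+b)<0$, a contradiction.
\end{proof}

\begin{prop}\label{green}
If $\K$ is entirely green and $H^0(\K,\T)=0$, then $\K$ is represented by an inductive limit of Banach germs $(Q_n,\iota_n)$. Moreover, two maps $P\to Q_n$ that agree in the limit already agree in $Q_{n+1}$.
\end{prop}

\begin{proof}
\textit{Step 1: cocycles as representations.} Since $\K$ is a tree, there are finite maps from a single germ $\Delta=(\C,0)$ to all the $\Delta_\star$, compatible with the maps $\Delta_\e\to\Delta_v$. They are built edge by edge, replacing $\Delta$ by a ramified cover whenever a lift is needed. Let $\Gamma_\star\subset\Diff(\C,0)$ be the finite cyclic deck group of $\Delta\to\Delta_\star$. Then $\Gamma_\e\subset\Gamma_v$ for $v\in\e$, and lifting to $\Delta$ gives
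\[
\Sym^P_\star=C_P(\Gamma_\star),\qquad\T_\star=\V(\Gamma_\star),
\]
the restrictions being inclusions. Let $\Gamma$ be generated by the $\Gamma_v$, so that $\V(\Gamma)=H^0(\K,\T)=0$. The group $\Gamma$ contains an element $f\ne\id$ tangent to the identity. Otherwise it would embed in $\C^*$, would be finite and linearizable, and would preserve $z\partial_z$ in some coordinate. Fix an expression of $f$ as a word in elements of the $\Gamma_v$.

A \emph{representation} $\rho$ is a collection of homomorphisms, from each $\Gamma_v$ to holomorphic families of germs fixing $0$, which reduce to the inclusions at $t=0$ and agree on the groups $\Gamma_\e$. Fix a root $o$. To a cocycle $c=(g_\e)$ associate the products $b_w=g_{\e_1}\cdots g_{\e_j}$ along the geodesics from $o$ to $w$, with $b_o=\id$, and the representation
\[
\rho_c(\gamma)=b_w\gamma b_w^{-1},\qquad\gamma\in\Gamma_w.
\]
Two cocycles are cohomologous if and only if their representations are conjugate under $\Diff^0_P$. Indeed, the action \eqref{action} replaces $\rho_c$ by $k_o^{-1}\rho_ck_o$. Conversely, if $\rho_{c'}=\psi^{-1}\rho_c\psi$, then $k_v=b_v^{-1}\psi b'_v$ commutes with $\Gamma_v$, and $(k_v)$ sends $c$ to $c'$.

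Given a representation $\rho$, define $A_v\in\Diff^0_P$, in a fixed coordinate linearizing $\Gamma_v$, by
\begin{equation}\label{average}
A_v^{-1}=\frac1{|\Gamma_v|}\sum_{\gamma\in\Gamma_v}\gamma^{-1}\circ\rho(\gamma).
\end{equation}
Then $\rho(\gamma)=A_v\gamma A_v^{-1}$ on $\Gamma_v$. So $c(\rho)=(A_v^{-1}A_w)$ is a cocycle, and its representation is $A_o^{-1}\rho A_o$.

\smallskip
\textit{Step 2: Banach spaces of cocycles.} For each edge choose a coordinate $z_\e=z+O(z^2)$ linearizing $\Gamma_\e$. Let $Z_r$ be the Banach space of collections $(g_\e-\id)$ of bounded holomorphic $\Gamma_\e$-equivariant functions on the discs $|z_\e|<r$, vanishing at $0$. Every cocycle over $P$ belongs to $\Oo(P,Z_r)$ for all small $r$. For $c\in Z_r$ near $0$ we define $\rho_c$ by the same formula, and we let $f_c$ be the value of the word $f$ under $\rho_c$.

The finitely many fixed germs involved are all rotations up to $O(z^2)$. So there is $r_0$ with the following properties for $r\le r_0$. The maps $\rho_c(\gamma)$ and $f_c^{\pm1}$ are holomorphic on $\D_{3r/4}$ and depend holomorphically on $c$ near $0\in Z_r$. Lemma~\ref{inside} holds on $\D_r$. The domains $f^{\pm1}(\D_r)$ are convex.

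We claim that \textit{if $c,c'\in\Oo(P,Z_r)$ and $\rho_{c'}=\psi\rho_c\psi^{-1}$ with $\psi\in\Diff^0_P$, then $\psi$ is holomorphic near $\overline\D_{r/2}\times\{0\}$.} Suppose that $\psi$ is holomorphic near $\D_\delta\times\{0\}$, with $\delta\le r/2$, and let $|p|=\delta$. By Lemma~\ref{inside} we may assume $f(p)\in\D_\delta$, the other case being symmetric. The identity $\psi=f_{c'}^{-1}\psi f_c$ holds along the convex set $(\D_\delta\cap f^{-1}(\D_\delta))\times\{0\}$, by analytic continuation from the origin. Its right-hand side is holomorphic at $(p,0)$. Thus $\psi$ extends across every boundary point, hence along a larger disc. This proves the claim.

\smallskip
\textit{Step 3: the gauge.} Let $S$ and $S'$ be the circles of radii $r/4$ and $r/8$. By Lemma~\ref{inside} we can write $S=I_+\cup I_-$, where $I_\pm$ are finite unions of closed arcs with $f^{\pm1}(I_\pm)\subset\D_{r/4}$. Let $\mathcal H$ be the Hilbert space of holomorphic functions on $\D_{r/4}$ that vanish at $0$ and have boundary values in the Sobolev space $W^{1,2}(S)$. For $(c,u)$ near $0$ in $Z_r\times\mathcal H$ put $\varphi=\id+u$ and
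\[
\Theta(c,u)=\Big((\varphi^{-1}f_c\,\varphi-f)|_{I_+},\ \ (\varphi^{-1}f_c^{-1}\varphi-f^{-1})|_{I_-},\ \ \big((\varphi^{-1}\rho_c(\gamma)\varphi-\gamma)|_{S'}\big)_\gamma\Big),
\]
where $\gamma$ runs over $\bigcup_v\Gamma_v$. The values lie in the Hilbert space $\mathcal Y$, direct sum of the corresponding spaces $W^{1,2}$.

In these expressions $\varphi^{-1}$ is evaluated only on a fixed disc of radius less than $r/4$. There it is well defined and depends holomorphically on $u$. Likewise $f_c^{\pm1}$ and $\rho_c(\gamma)$ are evaluated only on a compact subset of $\D_{3r/4}$. The space $W^{1,2}$ of an arc is a Banach algebra of continuous functions, so Cauchy's formula shows that $\Theta$ is holomorphic.

The components of $L=\partial_u\Theta(0,0)$ are the maps $u\mapsto\eta'u-u\circ\eta$, for $\eta=f,f^{-1},\gamma$. If $Lu=0$, then $u\partial_z\in\V(\Gamma)=0$. So $L$ is injective. Since $(f^{\pm1})'$ does not vanish on $I_\pm$, there are $r'<r/4$ and $C$ such that
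\[
\|u\|_{\mathcal H}\le C\Big(\|Lu\|_{\mathcal Y}+\sup_{\D_{r'}}|u|\Big).
\]
Restriction from $\mathcal H$ to the bounded functions on $\D_{r'}$ is compact. Hence $L$ has closed range and, $\mathcal Y$ being a Hilbert space, a bounded left inverse $\Pi$. By the implicit function theorem, the equation
\begin{equation}\label{gauge}
\Pi\,\Theta(c,u)=0
\end{equation}
has a unique small solution $u(c)$, which is holomorphic in $c$. Put $\varphi_c=\id+u(c)$. The maps $\varphi_c^{-1}\rho_c(\gamma)\varphi_c$ are defined on $\D_{r/8}$. Applying \eqref{average} to them, we obtain, after decreasing $r_0$ if necessary, a holomorphic germ
\[
\jmath_r:(Z_r,0)\to(Z_{r/16},0),\qquad\jmath_r(c)=c(\varphi_c^{-1}\rho_c\,\varphi_c).
\]

\textit{Step 4: conclusion.} Let $c,c'\in\Oo(P,Z_r)$. By Step 1, $\jmath_r\circ c$ is cohomologous to $c$. Suppose that $c$ and $c'$ are cohomologous, say $\rho_{c'}=\psi\rho_c\psi^{-1}$. By Step 2, $\psi\varphi_c-\id$ is a holomorphic map $P\to\mathcal H$ vanishing at $0$. For small $t$ it satisfies
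\[
\Theta(c',\psi\varphi_c-\id)=\Theta(c,\varphi_c-\id).
\]
Uniqueness in \eqref{gauge} gives $\varphi_{c'}=\psi\varphi_c$. Hence $\varphi_{c'}^{-1}\rho_{c'}\varphi_{c'}=\varphi_c^{-1}\rho_c\varphi_c$, and $\jmath_r\circ c=\jmath_r\circ c'$.

Take $r_n=16^{-n}r_0$, $Q_n=(Z_{r_n},0)$ and $\iota_n=\jmath_{r_n}$. The natural maps $\Oo(P,Q_n)\to H^1(\K,\Sym^P)$ are compatible with the $\iota_n$, and every class is attained for some $n$. Two elements of $\Oo(P,Q_n)$ with the same class become equal in $\Oo(P,Q_{n+1})$. So the limit map is bijective.
\end{proof}

\subsection{The obstruction}
It is a classical principle that automorphisms acting non-trivially on first order deformations obstruct universality, cf.\ \cite{Sch}. In our situation every non-zero symmetry of a cut-component of infinite type acts non-trivially.

\begin{prop}\label{obstruction}
Suppose that $\F$ has a universal deformation over an inductive limit of Banach germs $Q$. Then every cut-component $\K$ with $H^0(\K,\T)\ne0$ is of finite type.
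\end{prop}

\begin{proof}
Let $X\in H^0(\K,\T)$ be non-zero. All its restrictions $X_\e$ are non-zero, because $\K$ is connected and the restriction maps are injective.

\smallskip
\textit{Step 1: $([X_\e,Y_\e])_\e$ is a coboundary for every $Y\in Z^1(\K,\T)$.} Define $W_a$, holomorphic in $a\in(\C,0)$, edge by edge by
\[
(\exp aX)^*Y=Y+aW_a,\qquad\text{so that }W_0=[X,Y].
\]
Over $(\C^3,0)$ consider the cocycle $c(t,u,a)=\exp(tY+uW_a)$, extended trivially to the other cut-components. Its class corresponds to a germ $\lambda:(\C^3,0)\to Q_n$ for some $n$. We have
\[
c(t,ta,a)=\exp(-aX)\circ c(t,0,a)\circ\exp(aX),
\]
so these two cocycles over $(\C^2,0)$ are cohomologous. By universality, after increasing $n$,
\[
\lambda(t,ta,a)=\lambda(t,0,a).
\]
The coefficient of $ta$ gives $\partial_u\lambda(0)=0$. Hence $\lambda(0,u,0)=u^2\mu(u)$ with $\mu$ holomorphic.

Let $\mathfrak f$ be the class over $(\C^2,0)$ corresponding to $(u,u')\mapsto u'\mu(u)$. Its restriction to $u'=0$ corresponds to the zero map, so it is the constant class. Thus $\mathrm{KS}_{\mathfrak f}(\partial_u)=0$. Its restriction to the parabola $u'=u^2$ is the class of $c(0,u,0)=\exp(uW_0)$. Since the parabola is tangent to $u'=0$, the class of $W_0$ in $H^1(\K,\T)$ vanishes.

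\smallskip
\textit{Step 2: finiteness.} On a green edge write $X_\e=\xi(z)\partial_z\in\V$, where $\xi$ has order $j$. Then
\[
[X_\e,\eta\,\partial_z]=\xi^2\,(\eta/\xi)'\,\partial_z.
\]
So the image of $[X_\e,\cdot\,]$ contains $z^{2j}\C\{z\}\partial_z$. The spaces on red edges are finite dimensional. Hence the image of $[X,\cdot\,]$ has finite codimension in $Z^1(\K,\T)$. By Step 1, $H^1(\K,\T)$ is finite dimensional, and Theorem~\ref{finite} concludes the proof.
\end{proof}

\subsection{Proofs of the main theorems and examples}

\begin{proof}[Proof of Main Theorem A]
The implication (1)$\Rightarrow$(2) is trivial. Every class in $H^1(\K_\F,\T)$ is the Kodaira--Spencer class of a one-parameter deformation. So the Kodaira--Spencer map of a complete deformation is onto, which gives (2)$\Rightarrow$(3). Theorem~\ref{finite} gives (3)$\Leftrightarrow$(4). Proposition~\ref{linear} and Theorem~\ref{defH1} give (4)$\Rightarrow$(1), with base $H^1(\K_\F,\T)$.

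A deformation over $P$ is then universal if and only if its classifying map $P\to H^1(\K_\F,\T)$ is a germ of biholomorphism. By Proposition~\ref{linear}, the derivative of this map is the Kodaira--Spencer map.
\end{proof}

\begin{proof}[Proof of Main Theorem B]
The condition is necessary by Proposition~\ref{obstruction}. If it holds, each cut-component is represented, by Proposition~\ref{linear} or Proposition~\ref{green}, and we take the product of the representing spaces. Proposition~\ref{green} is needed only for entirely green cut-components of infinite type, whence the last assertion.
\end{proof}

\begin{obs}
The stabilizer in $\Diff(\C,0)$ of a non-zero element of $\V$ is abelian. So a component $D$ with non-abelian holonomy is a red vertex with $\T_D=0$, and its cut-component has $H^0=0$. This justifies the consequence of Main Theorem B stated in the introduction.

Suppose moreover that $D$ contains the weak separatrix of a saddle-node $s$. Assume that the weak holonomy is linearizable and not periodic, and that the strong holonomy is not the time-one map of a holomorphic vector field. Then $\T_D=\T_s=0$, while $\T_{(D,s)}\simeq\C$. This edge contributes one parameter to the universal deformation, even if $s$ is not a corner. Such an edge cannot occur for a generalized curve.
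\end{obs}

\begin{ex}\label{cusps}
Let $\F$ be given by $dF=0$, where $F=(y^2-x^3)(x^2-y^3)$. In the reduction, $F$ vanishes to order $4$ on the first exceptional component $D_0$. Each cusp adds two components, of orders $5$ and $10$. Let $D_1,D_2$ be those of order $10$. Each of them meets $D_0$, a component of order $5$, and the strict transform of its cusp.

The graph $\K_\F$ is connected and entirely green. The function $F$ is a coordinate on $\Delta_{D_1}$ and $\Delta_{D_2}$. The function $u=F^{1/2}$ is a coordinate on $\Delta_\star$ for each edge and inner vertex $\star$ of the geodesic from $D_1$ to $D_2$. Both end incidences have degree $2$, so $\F$ is of infinite type. Since $F\partial_F$ is a non-zero element of $H^0(\K_\F,\T)$, the foliation $\F$ has no universal deformation over any inductive limit of Banach germs.

Now deform $\F$ by the cocycle equal to $g=\exp(tu^2\partial_u)$ on one edge of this geodesic, and trivial elsewhere. For small $t\ne0$ the fibre has the same graph, colours and degrees. Its two end vertices now act by the involutions $\sigma(u)=-u$ and $g^{-1}\sigma g$, whose product is $g^2$. A field invariant under both is a multiple of $u^2\partial_u$, by Lemma~\ref{cent}. It is therefore zero, since $\sigma$ changes the sign of $u^2\partial_u$. So these nearby foliations have a universal deformation by Main Theorem B, but no finite dimensional complete deformation by Main Theorem A.
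\end{ex}

\end{document}
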